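\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Local connectedness without $\R$--trees]{Local connectedness of Bowditch boundaries without $\R$--trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasgupta and Hruska proved that a connected Bowditch boundary is locally connected, that its cut points are parabolic, and that they detect splittings over parabolic subgroups. We give a short proof of their theorem in full generality. A computation with mod~$2$ cochains in a fine hyperbolic graph replaces dendrites, $\R$--trees, the Rips machine, and JSJ theory. The same argument proves the Bowditch--Swarup cut point theorem for word hyperbolic groups.
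\end{abstract}

\maketitle

\section{Introduction}

Bestvina and Mess showed that the boundary of a one-ended hyperbolic group is locally connected if it has no cut point \cite{BM91}. Cut points were then ruled out by Bowditch and Swarup, with the help of a theorem of Levitt \cite{BowTree,Swa96,Lev98}. Bowditch went on to treat relatively hyperbolic groups under finiteness and torsion hypotheses on the peripheral subgroups \cite{BowGF,BowConn,BowPer}. Dasgupta and Hruska removed those hypotheses and arrived at the following statement, which we reprove here.

\begin{theorem}[\cite{DH24}, Thm.~1.1]
\label{thm:main}
Suppose the Bowditch boundary $M$ of a relatively hyperbolic pair $(\Gamma,\PP)$ is connected. Then the following hold.
\begin{enumerate}
\item $M$ is locally connected.
\item Each cut point of $M$ is a parabolic point.
\item The point fixed by $P\in\PP$ is a cut point if and only if $\Gamma$ has a splitting relative to $\PP$ whose edge group is a subgroup of $P$.
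\end{enumerate}
\end{theorem}

As in \cite{DH24}, the peripheral subgroups are infinite but otherwise arbitrary, and $\Gamma$ may be uncountable. Our proof includes the case $\PP=\emptyset$, in which (2) is the Bowditch--Swarup theorem.

The difficulty lies in (2). All earlier proofs known to us, including Swenson's shorter treatment of the hyperbolic case \cite{Swe99,Swe00}, follow one plan. A nonparabolic cut point yields an action on a topological tree. Levitt's theorem produces an isometric action on an $\R$--tree, the Rips machine \cite{BF95} produces a splitting, and accessibility leads to a contradiction. In \cite{DH24} this plan also requires a transfinite sequence of pretrees, two JSJ decompositions, and relative versions of the theorems of Levitt and Rips.

We use none of these tools. Instead we begin by proving a finiteness statement, which for nonempty $\PP$ reads as follows.

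\begin{theorem}
\label{thm:introfinite}
In a connected Bowditch boundary, only finitely many cut points separate any given pair of parabolic points.
\end{theorem}

This statement also follows from the description of the cut point tree in \cite[Thm.~1.2]{DH24}, which is obtained there as a consequence of the whole theory. We prove it directly and deduce Theorem~\ref{thm:main} from it.

Besides the foundations recalled in Section~\ref{sec:background}, we quote one result, which the earlier proofs also use. It is the Bestvina--Mess criterion, as extended by Bowditch to finitely generated relatively hyperbolic groups (Theorem~\ref{thm:criterion}). It plays no part in the proofs of (2) and~(3).

\subsection{Methods of proof}

The group acts on a fine hyperbolic graph $K$, which we fill in with triangles. A cut point of $M$ divides the vertices of $K$ into two sets, and the edges between them form a cocycle. Since $M$ is connected, $K$ has essentially no finite cocycles. Sections \ref{sec:background} and~\ref{sec:cuts} make these statements precise.

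Section~\ref{sec:finite} contains the new argument. Suppose infinitely many cut points separate the endpoints of an edge $e$. They are linearly ordered, and the edges that cross a given interval of them form a finite set. When the interval is short, the coboundary of this set is a sum of pieces that we call \emph{necks}. Up to translation there are only finitely many necks. Any two of them are separated by a cut point, and this forces each one separately to be the coboundary of a finite set of edges, its \emph{cap}. For a suitable interval the caps stay away from $e$. Adding them to the original set gives a finite cocycle through $e$, which is impossible.

Section~\ref{sec:splittings} deduces (2) and (3). Section~\ref{sec:lc} proves (1) by applying the criterion to the $2$--connected blocks of $K$.

Several ingredients are borrowed. The linear order on separating points is classical and underlies the pretrees of \cite{BowTree,Swe00}. Treating separations as cocycles, and controlling their branching by counting orbits of triangles, is modeled on Dunwoody's tracks \cite{Dun85}. The last paragraph of the proof of Lemma~\ref{lem:necks} is a form of the non-nesting property used in \cite{Lev98,Swe00}. The use of blocks follows Bowditch's work on peripheral splittings \cite{BowPer,BowRH}. We have not seen the capping argument elsewhere.

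\section{Relatively hyperbolic groups and cocycles}
\label{sec:background}

This section recalls the construction of the boundary and relates its topology to cocycles in a graph. All graphs are simplicial, and $\Gamma_z$ denotes the stabilizer of $z$.

\subsection{Relative hyperbolicity}

\begin{definition}[Relatively hyperbolic]
A graph is \emph{fine} if each edge lies on only finitely many circuits of each length. The pair $(\Gamma,\PP)$ is \emph{relatively hyperbolic} if $\Gamma$ acts on a connected, fine, hyperbolic graph $K$ with finite edge stabilizers and finitely many orbits of edges, and $\PP$ represents the conjugacy classes of infinite vertex stabilizers.
\end{definition}

Let $V$ be the vertex set of $K$. If $\PP\ne\emptyset$, we choose $K$ so that all vertex stabilizers are infinite \cite{BowRH}. If $\PP=\emptyset$, we take $K$ to be a Cayley graph. For a finite set $J$ of edges, let $U_J$ be the set of pairs of vertices such that no geodesic joining them contains an edge of $J$.

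\begin{theorem}[\cite{BowRH,Ger12,GP16}]
\label{thm:boundary}
The sets $U_J$ are a base for a Hausdorff uniform structure on $V$. Its completion $\Delta$ is compact, and $\Gamma$ acts on $\Delta$ as a convergence group. If $\PP\ne\emptyset$, then $\Delta$ is the Bowditch boundary $M$, and $V$ is its set of parabolic points. If $\PP=\emptyset$, then $\Delta=V\sqcup M$ is the Gromov compactification. Up to equivariant homeomorphism, $\Delta$ is independent of $K$.
\end{theorem}

If $M$ has at most one point, then $\Gamma$ is finite or belongs to $\PP$, and Theorem~\ref{thm:main} is trivial. \emph{From now on $M$ is connected and has more than one point.} We use the following standard facts about the action.

\begin{proposition}[\cite{Tuk94,BowConv,Ger09}]
\label{prop:dynamics}
Every orbit in $M$ is dense in $M$. Moreover:
\begin{enumerate}
\item A loxodromic element fixes exactly two points of $M$, and they are not parabolic. An infinite subgroup without loxodromic elements fixes a parabolic point.
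\item If $p$ is parabolic, $\Gamma_p$ acts properly and cocompactly on $M-\{p\}$.
\item If $c\in M$ is not parabolic and $\Gamma_c$ is infinite, then $\Gamma_c$ has a finite index subgroup generated by a loxodromic element. It fixes a second point $c'$ and acts properly on $\Delta-\{c,c'\}$.
\end{enumerate}
\end{proposition}

\begin{lemma}
\label{lem:null}
\leavevmode
\begin{enumerate}
\item Given an entourage of $\Delta$, all but finitely many edges are small with respect to it. If $Y\subset V$ is finite, only finitely many $g\in\Gamma$ are such that $gY$ meets each of two given disjoint closed sets.
\item Every neighborhood $N$ of a point $z\in\Delta$ contains a neighborhood $N'$ of $z$ such that geodesics between vertices of $N'$ stay in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge outside $J$ belongs to $U_J$. This gives (1), because $Y$ lies in a finite connected subgraph and edge stabilizers are finite. For (2), note that if $(v,w)\in U_J$ and $v'$ lies on a geodesic from $v$ to $w$, then $(v,v')\in U_J$.
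\end{proof}

\subsection{Cocycles}

We regard sets of vertices, edges, and triangles as cochains with coefficients in $\Z/2$. For $\psi\colon V\to\Z/2$, the coboundary $\delta\psi$ is the set of edges on which $\psi$ changes value. For a set $E$ of edges, $\delta E$ is the set of triangles having an odd number of edges in $E$. We call $E$ a \emph{cocycle} if $\delta E$ is empty. By fineness, there are finitely many orbits of triangles, and $\delta E$ is finite whenever $E$ is.

We may replace $K$ by any connected $\Gamma$--invariant graph on $V$ with finitely many orbits of edges, since such a graph is again fine and hyperbolic with finite edge stabilizers \cite[\S2.1]{MW11}. By hyperbolicity, there is an $n$ such that each cycle of $K$ is a sum of circuits of length at most $n$. To \emph{triangulate} $K$ is to join every two vertices that lie on a common such circuit. This adds finitely many orbits of edges, and afterwards each cycle is a sum of triangles. We assume that $K$ has been triangulated. Thus \emph{every cocycle, finite or not, has the form $\delta\psi$}.

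A set $E$ of edges \emph{accumulates} at $z\in\Delta$ if each neighborhood of $z$ contains both endpoints of infinitely many edges of $E$. By compactness and Lemma~\ref{lem:null}(1), a set that accumulates nowhere is finite.

\begin{lemma}
\label{lem:accumulate}
\leavevmode
\begin{enumerate}
\item If $E$ does not accumulate at $z$, then all vertices near $z$ lie in one component of $K-E$.
\item If $\delta\psi$ accumulates only in a closed set $A$, then $\psi|_{V-A}$ extends to a locally constant function on $\Delta-A$.
\item Every finite cocycle equals $\delta S$ for a finite set $S\subseteq V-M$. In particular, it is empty if $\PP\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), some neighborhood of $z$ contains no edge of $E$, and we apply Lemma~\ref{lem:null}(2). Part (2) follows since $V$ is dense. In (3), write the cocycle as $\delta\psi$ and extend $\psi$ continuously to $\Delta$. Since $M$ is connected, we may assume that $\psi$ vanishes on $M$. Its support is then a compact set of isolated vertices.
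\end{proof}

\section{Cuts}
\label{sec:cuts}

In this section we order the cut points that separate two points of $\Delta$.

\begin{definition}[Cut]
A \emph{cut} at $c$ is a triple $(L,c,R)$ such that $M=L\sqcup\{c\}\sqcup R$ and the \emph{sides} $L$ and $R$ are nonempty and open.
\end{definition}

We need cuts to divide the vertices as well. This is automatic when $\PP\ne\emptyset$, and most of the next proof concerns only word hyperbolic groups.

\begin{lemma}
\label{lem:extend}
The cuts extend to partitions $\Delta=L\sqcup\{c\}\sqcup R$ with $L$ and $R$ open, equivariantly and symmetrically in the two sides, so that the following hold.
\begin{enumerate}
\item If $(L,c,R)$ and $(L',c',R')$ are cuts and $c'\in R$, then $L\cup\{c\}$ is contained in $L'$ or in $R'$.
\item The subgraph spanned by the vertices of a side has no finite component.
\end{enumerate}
\end{lemma}

\begin{proof}
Within $M$, property (1) holds because $L\cup\{c\}$ is connected. If $\PP\ne\emptyset$, there is nothing to extend. In that case (2) holds because each vertex has infinitely many neighbors, almost all of which lie in any given neighborhood of it.

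Suppose $\PP=\emptyset$, so that $V=\Gamma$. Every continuum has a non-cut point, and orbits are infinite, so we may fix a set $X\subset M$ of three non-cut points. Given a cut, color $g\in V$ \emph{left} or \emph{right} according to whether most of $gX$ lies in $L$ or in $R$. Let $L_\infty$ be the union of the infinite components of the subgraph spanned by the left vertices, and define $R_\infty$ similarly. By the convergence property, all vertices near a point of $L$ are left. By Lemma~\ref{lem:null}(2), those near enough lie in $L_\infty$. The same holds for $R$.

Add a vertex to $L$ if some path joins it to $L_\infty$ without meeting $R_\infty$, and add vertices to $R$ by the symmetric rule. Each vertex is added to at least one side. If one were added to both, there would be a path $\gamma$ from $L_\infty$ to $R_\infty$ each of whose edges has an endpoint in a finite monochromatic component. Partition the bicolored edges into the classes generated by the relation of lying on a common triangle. Each class is a cocycle, and it joins a single left component to a single right component. Hence the classes that meet $\gamma$ are finite. One of them is crossed an odd number of times by $\gamma$, and it equals $\delta S$ with $S$ finite. Then $S$ contains an endpoint of $\gamma$ together with its whole monochromatic component, which is infinite. This is a contradiction.

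We have thus partitioned $\Delta$. The extended sides are open and satisfy (2). The construction preserves inclusions between sides, so (1) persists.
\end{proof}

Henceforth all cuts are extended to $\Delta$. A cut $(L,c,R)$ goes \emph{from $x$ to $y$} if $x\in L$ and $y\in R$. Let $I(x,y)$ be the set of points at which there is a cut from $x$ to $y$. For an edge $e=xy$ we also write $I(e)$ for this set.

\begin{lemma}
\label{lem:order}
There is a linear order on $I(x,y)\cup\{x,y\}$, with $x$ first and $y$ last, that has the following properties.
\begin{enumerate}
\item If $(L_c,c,R_c)$ and $(L_d,d,R_d)$ are any cuts from $x$ to $y$ with $c<d$, then $L_c\cup\{c\}\subseteq L_d$ and $R_d\cup\{d\}\subseteq R_c$.
\item If $c<d$, the cuts from $c$ to $d$ are exactly the cuts from $x$ to $y$ at points strictly between $c$ and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take cuts from $x$ to $y$ at distinct points $c$ and $d$. If $d\in R_c$, then Lemma~\ref{lem:extend}(1) gives $L_c\cup\{c\}\subseteq L_d$, since both sets contain $x$. Taking complements gives $R_d\cup\{d\}\subseteq R_c$. If $d\in L_c$, we similarly get these inclusions with $c$ and $d$ exchanged. So $d\in R_c$ if and only if $c\in L_d$. The first condition does not involve the cut at $d$, and the second does not involve the cut at $c$. Hence neither depends on any choice, and they define an order satisfying (1).

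One direction of (2) follows from (1). For the other, let $(L,s,R)$ be a cut from $c$ to $d$. If $c\ne x$, then $R\cup\{s\}$ lies in a side of the cut at $c$, and this side is $R_c$ because $d\in R$. Thus $L_c\subseteq L$, and so $x\in L$. Similarly $y\in R$. Finally $c<s<d$, since $c\in L$ and $d\in R$.
\end{proof}

The next two lemmas are the sources of all our contradictions.

\begin{lemma}
\label{lem:long}
Suppose $I(c,d)$ has at least two points. Then $c,d\in I(e)$ for only finitely many edges $e$. Consequently, for a fixed edge $e$, only finitely many $g\in\Gamma$ satisfy $gc,gd\in I(e)$.
\end{lemma}

\begin{proof}
Fix cuts from $c$ to $d$ at points $s<t$. By Lemma~\ref{lem:order}, each such edge joins $L_s$ to $R_t$, and these sets have disjoint closures. Apply Lemma~\ref{lem:null}(1). The last assertion follows since edge stabilizers are finite.
\end{proof}

\begin{lemma}
\label{lem:nofinite}
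Let $xy$ be an edge, and let $L\ni x$ and $R\ni y$ be sides of cuts. A finite cocycle containing $xy$ must also contain an edge with both endpoints in $L$ or both in $R$.
\end{lemma}

\begin{proof}
The cocycle is $\delta S$ for a finite set $S$, which contains $x$, say. By Lemma~\ref{lem:extend}(2), some path in $L$ starting at $x$ leaves $S$.
\end{proof}

\section{The finiteness theorem}
\label{sec:finite}

The goal of this section is the following result.

\begin{theorem}
\label{thm:finite}
For each edge $e$, the set $I(e)$ is finite.
\end{theorem}

We first dispose of the discrete parts of the order.

\begin{lemma}
\label{lem:runs}
Each $I(e)$ contains only finitely many pairs $c,d$ such that $I(c,d)$ has exactly two points.
\end{lemma}

\begin{proof}
Given such a pair, let $F$ be the finite nonempty set of edges $e'$ with $c,d\in I(e')$. Fix any cut from $c$ to $d$. Every edge of $F$ joins its two sides. So $F$ is not a cocycle, by Lemma~\ref{lem:nofinite}, and no triangle has three edges in $F$. Therefore some triangle $aub$ has $ab\in F$ and $au,ub\notin F$. Label it so that $c<d$ in $I(a,b)$, and choose cuts from $a$ to $b$. Then $u\notin R_d$, since otherwise $au\in F$. Likewise $u\notin L_c$.

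If another pair $c'<d'$ gave the same labeled triangle, we could not have $d<c'$, for then $R_d\cup L_{c'}=\Delta$ would contain $u$. So the four-point intervals $[c,d]$ that give one labeled triangle intersect pairwise, and there are finitely many of them. Hence the pairs in question lie in finitely many orbits. By Lemma~\ref{lem:long}, each orbit has finitely many members in $I(e)$.
\end{proof}

\subsection{Heights}

For the rest of the section, suppose that $I(e)$ is infinite for an edge $e=xy$. Delete from $I(e)$ the finitely many points belonging to the pairs of Lemma~\ref{lem:runs}. What remains is a finite union of convex subsets. Let $I$ be an infinite one. Then
\begin{equation}
\label{eq:four}
\text{every convex subset of $I$ with at least four points is infinite.}
\end{equation}
For each $c\in I$, fix a cut $(L_c,c,R_c)$ from $x$ to $y$.

\begin{definition}[Height]
For $z\in\Delta$, the set $\lambda(z)=\{c\in I \mid z\in R_c\}$ is an initial segment of $I$. The \emph{height} $h(z)$ is the class of $\lambda(z)$ modulo finite sets. Heights are linearly ordered by inclusion.
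\end{definition}

The least and greatest heights are $h(x)$ and $h(y)$, and they are distinct. Lemma~\ref{lem:order} shows that $h\le h(c)$ on $L_c\cup\{c\}$ and $h\ge h(c)$ on $R_c\cup\{c\}$. In particular,
\[
h(z)<h(c)\implies z\in L_c,
\qquad\qquad
h(z)>h(c)\implies z\in R_c .
\]
If $h(z)<h(z')$, then $\lambda(z')-\lambda(z)$ is infinite and convex. By \eqref{eq:four}, it contains a point $c$ with infinitely many of its points on each side, so $h(z)<h(c)<h(z')$. Thus the heights of points of $I$ are dense among all heights. It follows that the sets $\{h<m\}$ and $\{h>m\}$ are open for every height $m$.

For heights $\alpha\le\beta$, let $E[\alpha,\beta]$ be the set of edges joining $\{h<\alpha\}$ to $\{h>\beta\}$. Its coboundary consists of the triangles $(a,u,b)$ with
\begin{equation}
\label{eq:triangles}
h(a)<\alpha\le h(u)\le\beta<h(b).
\end{equation}
If $\alpha<\beta$, then $E[\alpha,\beta]$ is finite, because the closed sets $\{h\le\alpha\}$ and $\{h\ge\beta\}$ are disjoint. The set $E_m=E[m,m]$ may be infinite, but it accumulates only at points of height $m$.

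\subsection{Necks}

\begin{definition}[Neck]
A \emph{neck} is a nonempty set of the form $Z_m=\delta E_m$. We regard its triangles as ordered triples $(a,u,b)$ with $h(a)<h(u)=m<h(b)$.
\end{definition}

The height function is not equivariant. Nevertheless, a neck can be recovered equivariantly from any one of its triangles.

\begin{lemma}
\label{lem:necks}
Each neck is finite, and the necks lie in finitely many $\Gamma$--orbits.
\end{lemma}

\begin{proof}
Let $\tau=(a,u,b)$ be any ordered triangle, and choose a cut $(L'_c,c,R'_c)$ from $a$ to $b$ at each $c\in I(a,b)$. The set $\{c\mid u\in R'_c\}$ is an initial segment of $I(a,b)$. By Lemma~\ref{lem:order}(1), other choices of cuts change it by at most one point. Let $D(\tau)$ be the set of points of $I(a,b)$ that precede infinitely many points of this segment. Then $D(\tau)$ depends only on $\tau$, and $D(g\tau)=gD(\tau)$ as ordered sets.

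Now suppose $\tau\in Z_m$. Choose $s,t\in I$ with $h(a)<h(s)<m<h(t)<h(b)$. By Lemma~\ref{lem:order}(2), the interval $[s,t]$ of $I$ is also an interval of $I(a,b)$, and the cuts we fixed at its points go from $a$ to $b$. Hence $D(\tau)$ shares a nonempty final segment with
\[
D_m=\{c\in I\mid h(c)<m\}.
\]
Since $D_m$ has no last element, Lemma~\ref{lem:order}(1) gives
\[
\{h<m\}=\bigcup_{c\in D(\tau)}L'_c,
\]
whatever cuts were chosen. Thus $\tau$ determines $\{h<m\}$ equivariantly, and by symmetry it determines $\{h>m\}$. So if $\tau\in Z_m$ and $g\tau\in Z_{m'}$, then $gZ_m=Z_{m'}$. There are finitely many orbits of ordered triangles. Therefore the necks lie in finitely many orbits, and $Z_m$ is a finite union of orbits of its stabilizer $H$.

It remains to show that $H$ is finite. Let $g\in H$ and $\tau\in Z_m$. Then $g$ is an order isomorphism $D(\tau)\to D(g\tau)$, and both sets share a final segment with $D_m$. Suppose $gc\ne c$ for some sufficiently late $c\in D_m$. Replacing $g$ by its inverse if necessary, we obtain an increasing sequence $c<gc<g^2c<\cdots$ in $D_m$. This contradicts Lemma~\ref{lem:long} for the pair $c,g^3c$. So $g$ fixes a final segment of $D_m$ pointwise, and every finite subset of $H$ has infinitely many common fixed points. If $H$ were infinite, it would fix a parabolic point $p$, by Proposition~\ref{prop:dynamics}(1). But $\Gamma_p$ acts properly and cocompactly on $M-\{p\}$, so its point stabilizers there have bounded order. Hence $H$ is finite.
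\end{proof}

\begin{lemma}
\label{lem:regular}
For all but finitely many necks, the heights $h(a)$ and $h(b)$ are the same for all triangles $(a,u,b)$ of the neck.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:necks}, the pairs of triangles $\tau=(a,u,b)$ and $\tau'=(a',u',b')$ that belong to a common neck lie in finitely many orbits. By symmetry, it suffices to show that each orbit contains only finitely many such pairs with $h(a)<h(a')$. Fix one, and choose $c,d\in I$ with $h(a')<h(c)<h(d)<h(u)$. Then $I(c,d)$ is infinite, $a,a'\in L_c$, and $u,b\in R_d$.

Suppose $(g\tau,g\tau')$ is another. Choose $s,t\in I$ with
\[
h(ga)<h(s)<h(ga')<h(gu)<h(t)<h(gb).
\]
The points $s$, $t$, $gc$, $gd$ all lie in $I(ga,gb)$. In that order we have $s\le gc$, because $ga'\in R_s\cap gL_c$. We also have $gd\le t$, because $gu\in L_t\cap gR_d$. So $gc,gd\in[s,t]\subseteq I(e)$, and Lemma~\ref{lem:long} leaves finitely many possibilities for $g$.
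\end{proof}

A \emph{cap} for a neck $Z_m$ is a finite set of edges whose coboundary is $Z_m$. The next lemma is the key step.

\begin{lemma}
\label{lem:caps}
If a sum $Z_{m_1}+\dots+Z_{m_k}$ of distinct necks is the coboundary of a finite set $F$ of edges, then each $Z_{m_i}$ has a cap.
\end{lemma}

\begin{proof}
The set $F+E_{m_1}+\dots+E_{m_k}$ is a cocycle, so it equals $\delta\psi$ for some $\psi$. Fix $i$, and choose $s,t\in I$ such that $h(s)<m_i<h(t)$ and no other $m_j$ lies in $[h(s),h(t)]$. Then $\delta\psi$ does not accumulate at $s$ or at $t$. So $\psi$ has a constant value $\psi_s$ near $s$ and a constant value $\psi_t$ near $t$. Define a function on $V$ by
\[
\psi'=
\begin{cases}
\psi_s & \text{on } L_s\cup\{s\},\\
\psi & \text{on } R_s\cap L_t,\\
\psi_t & \text{on } R_t\cup\{t\},
\end{cases}
\]
and put $C=E_{m_i}+\delta\psi'$. Then $\delta C=Z_{m_i}$. We claim that $C$ accumulates nowhere, and so is finite.

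On the open set $R_s\cap L_t$, the cochain $C$ agrees with $F+\sum_{j\ne i}E_{m_j}$. This sum does not accumulate there, since all heights in that set lie in $[h(s),h(t)]$. Near any other point, including $s$ and $t$, the function $\psi'$ is constant. Such a point does not have height $m_i$, so $E_{m_i}$ does not accumulate there either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For each neck $Z_m$ that has a cap, choose one, $C_m$. By Lemma~\ref{lem:necks} we can do this so that the pairs $(Z_m,C_m)$ lie in finitely many orbits. Fix $s,t\in I$ and heights $h(s)<\alpha_0<\beta_0<h(t)$.

Only finitely many $m\in[\alpha_0,\beta_0]$ are such that $C_m$ has a vertex in $L_s\cup R_t$. Indeed, for such an $m$ the vertex set of $Z_m$ and $C_m$ together meets the two disjoint closed sets $\{\alpha_0\le h\le\beta_0\}$ and $L_s\cup R_t\cup\{s,t\}$, so Lemma~\ref{lem:null}(1) applies. By density of heights, we may choose $\alpha<\beta$ in $[\alpha_0,\beta_0]$ so that $[\alpha,\beta]$ contains none of these heights, and no height of a neck that is exceptional in Lemma~\ref{lem:regular}.

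The set $E=E[\alpha,\beta]$ is finite and contains $e$. By \eqref{eq:triangles}, each triangle of $\delta E$ lies in a neck $Z_m$ with $m\in[\alpha,\beta]$. Since that neck is not exceptional, all of it lies in $\delta E$. Thus $\delta E$ is a finite sum of distinct necks $Z_{m_i}$. Each of them has a cap, by Lemma~\ref{lem:caps}, and
\[
E+C_{m_1}+\dots+C_{m_k}
\]
is a finite cocycle. The caps have no vertex in $L_s\cup R_t$. Therefore this cocycle contains $e$, but it contains no edge with both endpoints in $L_s$ or both in $R_t$. This contradicts Lemma~\ref{lem:nofinite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introfinite}]
Join the two points by a path in $K$. A cut point that separates them is a vertex of the path or lies in $I(e)$ for one of its edges $e$.
\end{proof}

\section{Cut points and splittings}
\label{sec:splittings}

This section deduces parts (2) and (3) of Theorem~\ref{thm:main} from Theorem~\ref{thm:finite}.

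\begin{proposition}
\label{prop:parabolic}
Every cut point of $M$ is parabolic.
\end{proposition}

\begin{proof}
Suppose $c$ is a nonparabolic cut point. In particular $c\notin V$. Let $E$ be the set of edges $e$ with $c\in I(e)$. We have $ge\in E$ if and only if $g^{-1}c\in I(e)$. So, by Theorem~\ref{thm:finite}, $E$ is a finite union of $\Gamma_c$--orbits. If $\Gamma_c$ is finite, so is $E$. Otherwise $\Gamma_c$ fixes a second point $c'$, and $E$ accumulates only at $c$ and $c'$, by Proposition~\ref{prop:dynamics}(3). Choose a cut $(L,c,R)$, with $c'\in R$ in the second case.

By Lemma~\ref{lem:accumulate}(1), the vertices near a given point of $L\cap M$ lie in one component of $K-E$. Let $W$ be the vertex set of this component. Then $W\subseteq L$, since every edge leaving $L$ is in $E$. Both $W$ and its complement are infinite, so $\delta W\subseteq E$ is infinite by Lemma~\ref{lem:accumulate}(3). Orient the edges of $\delta W$ away from $W$. Infinitely many of them lie in one $\Gamma_c$--orbit, and $\Gamma_c$ permutes the components of $K-E$. Hence an infinite subgroup of $\Gamma_c$ preserves $W$. This subgroup contains a loxodromic element with attracting point $c'$, so $c'$ is in the closure of $W$. But $c'$ lies in the open set $R$, which misses $W$.
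\end{proof}

When $\PP\ne\emptyset$, we can now fit the graph to the cut points.

\begin{lemma}
\label{lem:adapted}
If $\PP\ne\emptyset$, the triangulated graph $K$ may be chosen so that $I(e)=\emptyset$ for every edge $e$.
\end{lemma}

\begin{proof}
For each edge $xy$, the set $I(x,y)$ consists of finitely many vertices $c_1<\dots<c_n$. Replace the edge by the path $x,c_1,\dots,c_n,y$. The new graph is connected and invariant, and it has finitely many orbits of edges. By Lemma~\ref{lem:order}(2), no cut point separates the endpoints of any of its edges. Then no cut point separates two vertices of a circuit either, because a circuit stays connected when a point is removed. So triangulating the new graph preserves the property.
\end{proof}

We use such a graph from now on whenever $\PP\neq\emptyset$. A \emph{block} of $K$ is a maximal connected subgraph having no cut vertex of its own. Each edge, and each circuit, lies in exactly one block. The incidence graph of vertices and blocks is a tree.

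\begin{proposition}
\label{prop:splitting}
Let $p$ be the point fixed by $P\in\PP$. Then $p$ is a cut point if and only if $\Gamma$ splits relative to $\PP$ over a subgroup of $P$.
\end{proposition}

\begin{proof}
Suppose $p$ is a cut point. No edge joins the two sides of a cut at $p$, so $K-p$ is disconnected. Let $W$ be the vertex set of a component, and let $B$ be the block that contains $p$ and meets $W$. Since $\delta W$ accumulates only at $p$, Lemma~\ref{lem:accumulate}(2) gives a cut at $p$ whose sides have vertex sets $W$ and $V-(W\cup\{p\})$. Orbits in $M$ are dense, so each orbit in $V$ meets both of these sets. Let $T$ be the incidence tree, and let $\epsilon$ be its edge from $p$ to $B$. It follows that each orbit of vertices of $T$ meets both components of $T-\epsilon$. So every invariant subtree contains $\epsilon$. Collapsing all edges outside the orbit of $\epsilon$ gives a splitting relative to $\PP$ over $\Gamma_\epsilon\le P$.

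Conversely, let $T$ be the Bass--Serre tree of a one-edge splitting relative to $\PP$, and let $\epsilon$ be an edge with stabilizer $Q\le P$. Since vertex stabilizers of $K$ fix vertices of $T$, there is an equivariant map from $V$ to the vertex set of $T$. Let $\psi\colon V\to\Z/2$ record which component of $T-\epsilon$ contains the image. Both components are unbounded and the action is cocompact, so $\psi$ takes each value infinitely often. The endpoints of an edge of $K$ have images separated by finitely many edges of $T$. Hence $\delta\psi$ is a finite union of $Q$--orbits, and it accumulates only at $p$ by Proposition~\ref{prop:dynamics}(2). So $\psi$ gives a locally constant, nonconstant function on $M-\{p\}$.
\end{proof}

\section{Local connectedness}
\label{sec:lc}

In this section we complete the proof, using the following criterion.

\begin{theorem}[Bestvina--Mess, Bowditch]
\label{thm:criterion}
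Suppose a relatively hyperbolic group and its peripheral subgroups are finitely generated. If its Bowditch boundary is connected and has no cut point, then the boundary is locally connected.
\end{theorem}

For word hyperbolic groups this is proved in \cite[\S3]{BM91}. In general, a connected boundary that is not locally connected gives rise to a separating horoball \cite[Thm.~1.1]{BowGF}, and the center of such a horoball is a cut point. See also \cite[\S9]{BowPer} and \cite[Prop.~3.4]{HR25}.

Suppose $\PP\neq\emptyset$, and let $Y$ be a connected union of blocks of $K$. Then $Y$ is convex. Write $\overline{Y}$ for the closure of its vertex set in $M$. If we delete the edges of $Y$ from $K$, each remaining component contains exactly one vertex of $Y$. Sending the component to that vertex defines a map $r_Y$ on $V$. If $r_Y(v)\ne r_Y(w)$, every geodesic between these two vertices extends to a geodesic from $v$ to $w$. Thus $r_Y$ maps each $U_J$ into itself, and it extends to a continuous retraction $r_Y\colon M\to\overline{Y}$.

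\begin{lemma}
\label{lem:block}
For each block $B$, the space $\overline{B}$ is locally connected.
\end{lemma}

\begin{proof}
We verify the hypotheses of Theorem~\ref{thm:criterion} for the stabilizer $G$ of $B$. The space $\overline{B}$ is a retract of $M$, so it is connected. In particular no vertex is isolated in $\overline{B}$, so each vertex has infinite valence in $B$. Since an edge lies in only one block, $G$ acts on $B$ with finitely many orbits of edges. The convex subgraph $B$ is fine and hyperbolic. Hence $G$ is hyperbolic relative to representatives of its vertex stabilizers, and its boundary is $\overline{B}$ by Theorem~\ref{thm:boundary}.

For a vertex $v$ of $B$, form the \emph{link}, whose nodes are the edges of $B$ at $v$, with two nodes adjacent if they lie on a common triangle. The link is locally finite, and $G_v$ acts on it properly and cocompactly. A component of the link is a cocycle $\delta\psi$ of $K$. Since $\psi$ is constant on the connected graph $B-v$, that component contains every edge of $B$ at $v$. So the link is connected, and $G_v$ is finitely generated. As $G$ acts cocompactly on the connected graph $B$, it too is finitely generated.

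Finally, let $f\colon\overline{B}-\{z\}\to\Z/2$ be locally constant. Set $f(z)=0$, and put $\psi=f\circ r_B$ on $V$. Then $\delta\psi$ consists of edges of $B$ and accumulates only at $z$. So $\psi$ gives a locally constant function on $M-\{z\}$. Since $z$ lies in no $I(e)$, each edge of $\delta\psi$ has $z$ as an endpoint. Thus $f$ is constant on the vertices of the connected graph $B-z$, and these are dense in $\overline{B}-\{z\}$. So $z$ is not a cut point of $\overline{B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (2) and (3) are Propositions \ref{prop:parabolic} and~\ref{prop:splitting}. If $\PP=\emptyset$, then $M$ has no cut point by (2), and (1) follows from Theorem~\ref{thm:criterion}.

Suppose $\PP\ne\emptyset$. It suffices to show that each neighborhood $N$ of a point $z\in M$ contains a connected neighborhood of $z$. Choose a closed symmetric entourage $U$ such that the $U^3$--neighborhood of $z$ lies in $N$, and choose $J$ with $U_J\subseteq U$. Let $Y$ be a connected union of finitely many blocks that contains $J$, and let $r=r_Y$. A geodesic from a vertex $v$ to $r(v)$ contains no edge of $Y$. Hence, by continuity, $(w,r(w))\in U$ for all $w\in M$.

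By Lemma~\ref{lem:block}, $\overline{Y}$ is a finite union of locally connected compact sets, so it is locally connected. Choose a closed, connected, $U$--small neighborhood $O$ of $r(z)$ in $\overline{Y}$. Then $r^{-1}(O)$ is a closed neighborhood of $z$ contained in $N$.

To see that $r^{-1}(O)$ is connected, let $A$ be a relatively clopen subset of it that misses the connected set $O$. Then $A$ is closed in $M$ and misses $\overline{Y}$. The edges of $Y$ accumulate only in $\overline{Y}$, so $r$ is locally constant on $M-\overline{Y}$ by Lemma~\ref{lem:accumulate}(1). Thus $A$ lies in the interior of $r^{-1}(O)$, and so $A$ is open in $M$. Since $M$ is connected, $A$ is empty.
\end{proof}

\end{document}
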